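\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathrm M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title[Orthogonal sparse domination]{Orthogonal sparse domination and optimal weighted Lorentz bounds for Rubio de Francia square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

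\begin{abstract}
Let $T^\Omega$ be the square function of the Fourier projections onto arbitrary disjoint intervals. Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal dominated $T^\Omega f$ pointwise by a sparse sum of $L^2$-averages of $f$. We show that, for every $q>2$, it suffices to average pieces $f_Q$ of $f$ satisfying $\sum_Q f_Q^q\le |f|^q$. We also improve their weak-type endpoint: for $w\in A_1$, the operator $T^\Omega$ maps $L^2(w)$ into the Lorentz space $L^{2,q}(w)$ for every $q>2$. The range of $q$, the dependence on the weight and the exponent of the blow-up as $q\to2$ are optimal.

For arbitrary disjoint rectangles in $\R^d$ and all $p>2$, we prove a strong $L^p(w)$ bound which is sharp in the weight characteristic of each variable. When $d\ge2$, even the restricted weak-type estimate fails at $p=2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Two mechanisms govern square functions over arbitrary frequency intervals. One is localization in space, which accounts for weighted estimates. The other is orthogonality of the frequency projections, which makes the unweighted $L^2$ bound trivial. Sparse bounds of the usual kind record only the first. This article proves a pointwise bound which records both. The same idea determines, in every dimension, the Lorentz spaces in which the weighted Rubio de Francia inequality holds.

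Let $\Omega$ be a collection of pairwise disjoint, bounded, axis-parallel rectangles in $\R^d$, and set
\[
H_\omega f(x)=\int_\omega \widehat f(\xi)e^{2\pi \mathrm i x\cdot\xi}\,d\xi,\qquad
T^\Omega f=\Big(\sum_{\omega\in\Omega}|H_\omega f|^2\Big)^{1/2}.
\]
The main theorem of \cite{DFPR} concerns $d=1$. It provides, for compactly supported $f\in L^2$, a sparse collection $\cS$ with
\begin{equation}\label{e:old}
T^\Omega f\lesssim\sum_{Q\in\cS}\av{f}_{2,Q}\ind_Q,
\end{equation}
together with the weak-type estimate
\begin{equation}\label{e:oldw}
\|T^\Omega\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim [w]_{A_{p/2}}^{1/p}[w]_{A_\infty}^{1/p'},\qquad 2<p<\infty.
\end{equation}
At $p=2$ it gives \eqref{e:oldw} with an extra logarithm, which Gon\c calves and Lorist have since removed, see \cite[\S1.4]{FA}. The strong $L^2(w)$ bound for $w\in A_1$, conjectured by Rubio de Francia, was recently disproved \cite{SS,K2}. Our first result shows that every Lorentz estimate strictly between the two is true.

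\begin{theorem}\label{t:A}
Let $d=1$ and $2<q<\infty$. For each $f\in L^2(\R)$ there are a sparse collection $\cS$ and functions $f_Q\ge0$ such that, almost everywhere,
\begin{equation}\label{e:new}
T^\Omega f\lesssim_q\sum_{Q\in\cS}\av{f_Q}_{2,Q}\ind_Q,\qquad \sum_{Q\in\cS}f_Q^q\le|f|^q.
\end{equation}
Moreover, with an absolute implicit constant,
\begin{equation}\label{e:lor}
\|T^\Omega\|_{L^2(w)\to L^{2,q}(w)}\lesssim\Big(\frac q{q-2}\Big)^{1/2}[w]_{A_1}^{1/2}[w]_{A_\infty}^{1/2}.
\end{equation}
Neither conclusion holds for $q=2$, with any finite constant.
\end{theorem}

Estimate \eqref{e:old} is the case $q=\infty$ of \eqref{e:new}. It cannot give \eqref{e:lor} for any finite $q$, even when $w=1$: for $f=\ind_{[0,1]}$ and $\cS=\{[0,2^k]:k\ge0\}$, its right side decays like $x^{-1/2}$. We obtain \eqref{e:lor} from the two-weight inequality
\begin{equation}\label{e:lor2}
\|T^\Omega f\|_{L^{2,q}(w)}\lesssim\Big(\frac q{q-2}\Big)^{1/2}[w]_{A_\infty}^{1/2}\|f\|_{L^2(\M w)}.
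\end{equation}

\subsection{The strong $L^p(w)$ inequality for rectangles}
For a weight $w$ on $\R^d$, let $[w]_{A_p,i}$ be the essential supremum of the $A_p$ characteristics of its restrictions to lines in the $i$-th coordinate direction. For finite $p$, these $d$ numbers are finite exactly when $w$ is an $A_p$ weight with respect to rectangles, and each is at most the rectangular characteristic. The second result extends \eqref{e:oldw} to any number of parameters, with strong type in place of weak type.

\begin{theorem}\label{t:B}
For $d\ge1$ and $2<p<\infty$,
\[
\|T^\Omega\|_{L^p(w)\to L^p(w)}\lesssim_{p,d}\prod_{i=1}^d[w]_{A_{p/2},i}^{1/p}\,[w]_{A_\infty,i}^{1/p'}.
\]
\end{theorem}

A family of disjoint rectangles need not be a product of families of intervals, so Theorem \ref{t:B} does not follow by iterating a one-dimensional estimate.

\subsection{On the sharpness of Theorems \ref{t:A} and \ref{t:B}}
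The bounds above have total degree one in the characteristics of each variable, and this degree cannot be lowered even for the weak type. Take $w=\prod_i|x_i|^{\delta_i-1}$ with $0<\delta_i<1$, so that $[w]_{A_1,i}\lesssim1/\delta_i$. Take also $f=\ind_{[0,1]^d}$, and let $\Omega$ consist of one rectangle increasing to $(0,\infty)^d$. In the limit, $T^\Omega f\gtrsim\prod_i\delta_i^{-1}$ on $\prod_i(0,e^{-1/\delta_i})$, a set of $w$-measure $e^{-d}\|f\|_{L^p(w)}^p$.

The remaining restrictions are accounted for by the next theorem.

\begin{theorem}\label{t:C}
For each $0<\gamma<1$ there is $C_\gamma$ such that the following hold, with suprema over all $\Omega$ and all weights with $\max_i[w]_{A_1,i}\le C_\gamma$.
\begin{itemize}
\item[(i)] If $d=1$ and $2<q\le3$, then $\sup\|T^\Omega\|_{L^{2,1}(w)\to L^{2,q}(w)}\gtrsim(q-2)^{-\gamma/2}$. For $q=2$ the supremum is infinite.
\item[(ii)] If $d\ge2$, then $\sup\|T^\Omega\|_{L^{2,1}(w)\to L^{2,\infty}(w)}=\infty$.
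\end{itemize}
\end{theorem}

Thus the exponent of $q/(q-2)$ in \eqref{e:lor} is optimal. Together, the three theorems give a complete classification.

\begin{corollary}
Let $2\le p<\infty$ and $p\le q\le\infty$. The norm of $T^\Omega:L^p(w)\to L^{p,q}(w)$ is bounded in terms of $\max_i[w]_{A_{p/2},i}$, uniformly in $\Omega$, if and only if either $p>2$, or $d=1$ and $q>2$. In all these cases it is $\lesssim_{p,q,d}\prod_i[w]_{A_{p/2},i}^{1/p}[w]_{A_\infty,i}^{1/p'}$.
\end{corollary}

We do not optimize the constant in \eqref{e:new}. For $d\ge2$ we claim no pointwise sparse bound, and sharpness refers to the characteristics $[w]_{A_p,i}$, not to the rectangular one.

\subsection{Past literature and methods}
Rubio de Francia \cite{RdF} proved the $L^p(w)$ bound for $d=1$, $p>2$ and $w\in A_{p/2}$. Journ\'e \cite{J} extended the inequality to rectangles; see also \cite{Lac}. The weighted weak type $(2,2)$ on the line is due to Kr\'ol \cite{K1}. Garg, Roncal and Shrivastava \cite{GRS} obtained quantitative estimates from a sparse form bound, including the linear dependence on $[w]_{A_{p/2}}$ for $p\ge3$. The strongest earlier estimate for $A_1$ weights known to us is that of Gon\c calves and Lorist, as reported in \cite[(1.20)]{FA}; it is the case $q=\infty$ of \eqref{e:lor2}. Fefferman--Stein inequalities for arbitrary weights are proved in \cite{FA}. We know of no earlier sharp weighted bound for $d\ge2$.

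The failure at $q=2$ is due to Shakhmurov and Shahmurov \cite{SS} and to Kr\'ol \cite{K2}, and lacunary products, on which our example rests, already appear in \cite{SS}. We give a complete construction because Theorem \ref{t:C} needs the distribution function of $T^\Omega f$ and the contribution of each frequency scale.

The main point in the positive results is to interpolate, by change of measure \cite{SW}, between Plancherel's theorem and a local orthogonality estimate of the kind used in \cite{RdF,DFPR}. This turns an $\ell^1$ sum of tails into an $\ell^r$ sum with $r$ as large as we wish. In several parameters, the resulting room replaces Journ\'e's covering lemma. We also use the decomposition into adapted functions from \cite{CWW,W2}, a stopping rule by medians in the spirit of \cite{Ler}, and a removal of tails modeled on \cite{CR}.

\subsection{Notation and generalities}
Norm inequalities are proved for $f\in L^2$ and extend by density. For an interval $I$ with center $c_I$, let $LI$ be its concentric dilate, and put
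\[
\av f_{p,I}=\Big(\frac1{|I|}\int_I|f|^p\Big)^{1/p},\qquad \av f_I=\av f_{1,I},\qquad \chi_I(x)=\Big(1+\frac{|x-c_I|^2}{|I|^2}\Big)^{-1}.
\]
The uncentered maximal operator is $\M$, and $\M_2f=(\M|f|^2)^{1/2}$. We take $\|h\|_{L^{p,q}(w)}$ to be the $\ell^q(\Z)$ norm of $2^kw(\{|h|>2^k\})^{1/p}$. The $A_p$ characteristics are the usual ones, with $[w]_{A_\infty}=\sup_Iw(I)^{-1}\int_I\M(w\ind_I)$.

Let $\cD$ be the standard dyadic grid. The triples $\{3I:I\in\cD\}$ form three dyadic grids \cite[Theorem 3.1]{LN}. The letter $\cG$ always denotes one of these, and $\cG(Q)=\{J\in\cG:J\subset Q\}$. Every interval lies in a triple of comparable length.

A collection $\cS$ is \emph{sparse} if its members $Q$ have pairwise disjoint subsets of measure at least $c|Q|$, with $c>0$ absolute. A union of boundedly many sparse collections is sparse \cite{Han}. For sparse $\cS\subset\cG$ and $1<s<\infty$, the Carleson embedding theorem gives (see \cite{HP})
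\begin{equation}\label{e:carl}
\sum_{Q\in\cS}\Big(\frac1{w(Q)}\int_Q|g|w\Big)^sw(Q)\lesssim_s[w]_{A_\infty}\int|g|^sw.
\end{equation}
By duality, and trivially for $p=1$,
\begin{equation}\label{e:dual}
\Big\|\sum_{Q\in\cS}t_Q\ind_Q\Big\|_{L^p(w)}\lesssim_p[w]_{A_\infty}^{1/p'}\Big(\sum_{Q\in\cS}|t_Q|^pw(Q)\Big)^{1/p},\qquad1\le p<\infty.
\end{equation}

\subsection*{Structure of the paper}
Section \ref{s:ad} treats sums of adapted functions, and Section \ref{s:wp} reduces $T^\Omega$ to such sums. Theorems \ref{t:A}, \ref{t:B} and \ref{t:C} are proved in Sections \ref{s:A}, \ref{s:B} and \ref{s:C}.

\section{Sums of adapted functions}\label{s:ad}

A family $(b_J)_{J\in\cG}$ of functions with values in a Hilbert space is \emph{adapted with constants $a_J$} if $b_J$ vanishes outside $J$ and
\[
|b_J(x)|\le a_J,\qquad |b_J(x)-b_J(y)|\le a_J|x-y|/|J|,\qquad x,y\in J.
\]
For $\cE\subset\cG$ define
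\[
\mu(\cE)=\sup_{\cC\subset\cE}\Big\|\sum_{J\in\cC}b_J\Big\|_1+\sup_{\cJ\subset\cE\text{ disjoint}}\ \sum_{J\in\cJ}a_J|J|.
\]
The feature of the following sparse bound is that each $b_J$ is charged at most twice.

\begin{lemma}\label{l:stop}
Let $(b_J)$ be adapted. Suppose that $\sum_Jb_J$ converges unconditionally in $L^1_{\rm loc}$ and that $\mu(\cG(Q))<\infty$ for all $Q\in\cG$. Then there are a sparse $\cS\subset\cG$ and collections $\cE(Q)\subset\cG(Q)$, $Q\in\cS$, such that each $J$ belongs to at most two of the $\cE(Q)$, and
\[
\Big|\sum_{J\in\cG}b_J\Big|\lesssim\sum_{Q\in\cS}\frac{\mu(\cE(Q))}{|Q|}\ind_Q\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Fix $Q\in\cG$. For $J\in\cG(Q)$ let
\[
\tau(J)=\max\Big\{4a_J,\ \sup_J\Big|\sum_{J\subset I\subset Q}b_I\Big|\Big\}.
\]
For $t\ge0$ let $\cJ_t$ consist of the maximal $J$ with $\tau(J)>t$, and let $\cC_t$ consist of the members of $\cG(Q)$ contained in no interval of $\cJ_t$. As $t$ grows, $\bigcup\cJ_t$ decreases and the collection $\cC_t\cup\cJ_t$ increases. The function $s_t=\sum_{I\in\cC_t}b_I$ satisfies $|s_t|\le t$ a.e., because its partial sums over $|I|\ge2^{-n}|Q|$ do.

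On $J\in\cJ_t$ the oscillation of $s_t$ is at most $\sum_{J\subsetneq I\subset Q}a_I|J|/|I|\le t/4$. Hence either $a_J>t/4$, or $|s_t|>t/2$ throughout $J$. This proves
\begin{equation}\label{e:stop}
t\sum_{J\in\cJ_t}|J|\le4\mu(\cC_t\cup\cJ_t).
\end{equation}
Let $t_Q$ be the least $t\in2^\Z\cup\{0\}$ with $\sum_{J\in\cJ_t}|J|\le|Q|/2$. It exists, since large $t$ qualify by \eqref{e:stop}, and $0$ qualifies if all $t>0$ do. Set $\cE(Q)=\cC_{t_Q}\cup\cJ_{t_Q}$. If $t_Q>0$, then \eqref{e:stop} with $t=t_Q/2$ gives $t_Q|Q|\le16\mu(\cE(Q))$. In either case $|s_{t_Q}|\le16\mu(\cE(Q))|Q|^{-1}\ind_Q$.

Repeat the construction in every $J\in\cJ_{t_Q}$, and continue. The selected intervals form a sparse collection. Their collections $\cC$ partition $\cG(Q)$, and each interval lies in at most one of their collections $\cJ$. This proves the lemma for the sum over $\cG(Q)$.

Finally, the intervals of $\cG$ of length at least $1$ whose closure contains $0$ form a sparse collection; for these take $\cE(Q)=\{Q\}$. Apply the preceding construction to the maximal intervals among all the others.
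\end{proof}

\begin{lemma}\label{l:cww}
Let $(b_J)$ be adapted, with $\int b_J=0$ and $\sum_Ja_J^2|J|<\infty$. Then $\sum_Jb_J$ converges unconditionally in $L^2$, and for every $u\in A_\infty$
\[
\int\Big|\sum_{J\in\cG}b_J\Big|^2u\lesssim[u]_{A_\infty}\sum_{J\in\cG}a_J^2\,u(J).
\]
\end{lemma}

\begin{proof}
It suffices to prove the inequality for finite sums $h=\sum b_J$. Let $\Delta_K$, $K\in\cG$, be the martingale differences. Then $\Delta_Kb_J=0$ unless $K\subset J$, in which case $|\Delta_Kb_J|\le a_J|K|/|J|$. Thus $|\Delta_Kh|^2\le2\sum_{J\supset K}a_J^2|K|/|J|$, and
\[
\sum_K\int|\Delta_Kh|^2u\le4\sum_Ja_J^2u(J).
\]
Conclude with the Chang--Wilson--Wolff inequality $\int|h|^2u\lesssim[u]_{A_\infty}\sum_K\int|\Delta_Kh|^2u$, see \cite[Theorem 3.4]{W2}, applied to each coordinate of $h$.
\end{proof}

\section{Wave packet coefficients}\label{s:wp}

\subsection{Decomposition of the projections}
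Fix an integer $N\ge1$. In this section $C$ and the implicit constants depend only on $d$, and not on $N$. Convolving $\ind_{(-\infty,3/2]}$ with $N$ smooth bumps of width $1/N$ produces a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$, $\eta=0$ on $[2,\infty)$, and $|\eta^{(k)}|\le(CN)^k$ for $k\le N$. This is the classical Ehrenpreis cutoff.

Let $\eta_j(t)=\eta(2^{-j}t)-\eta(2^{1-j}t)$. For an interval $\omega$ with left endpoint $e^+$ and right endpoint $e^-$, put $\theta(\xi)=\eta(3(\xi-e^+)/|\omega|)$ and
\[
m^+_{\omega,j}(\xi)=\theta(\xi)\eta_j(\xi-e^+),\qquad m^-_{\omega,j}(\xi)=(1-\theta(\xi))\eta_j(e^--\xi),\qquad j\in\Z.
\]
These functions add up to $\ind_\omega$ a.e. They are supported in $\omega\cap\{2^{j-1}\le|\xi-e^\pm|\le2^{j+1}\}$ and vanish unless $2^j\le2|\omega|$.

Fix $\psi\in C_c^\infty(-1,1)$ with $\int\psi=0$ and $\widehat\psi\ne0$ on $\{1/2\le|\xi|\le2\}$. As $1/\widehat\psi$ is analytic near this set, the quotients $\widetilde m^\pm_{\omega,j}(\xi)=m^\pm_{\omega,j}(\xi)/\widehat\psi(2^{-j}(\xi-e^\pm))$ satisfy
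\begin{equation}\label{e:der}
|\partial^k\widetilde m^\pm_{\omega,j}|\le C(CN2^{-j})^k,\qquad0\le k\le N.
\end{equation}

In $\R^d$, fix signs $\epsilon\in\{+,-\}^d$. For $\omega=\prod_i\omega_i\in\Omega$ and $j\in\Z^d$, let $\widetilde m_{\omega,j}=\bigotimes_i\widetilde m^{\epsilon_i}_{\omega_i,j_i}$, and let $e_\omega$ be the vertex of $\omega$ selected by $\epsilon$. With $\psi_j(x)=\prod_i2^{j_i}\psi(2^{j_i}x_i)$, define the $\ell^2(\Omega)$-valued functions
\[
\Phi_jf(y)=\Big(e^{-2\pi \mathrm i e_\omega\cdot y}(\widetilde m_{\omega,j}\widehat f\,)^\vee(y)\Big)_{\omega\in\Omega},\qquad h^\epsilon=\sum_{j\in\Z^d}\psi_j*\Phi_jf.
\]
The series converges in $L^2$, and by construction
\begin{equation}\label{e:red}
T^\Omega f\le\sum_\epsilon|h^\epsilon|.
\end{equation}
For a dyadic rectangle $R=\prod_iI_i$ with $|I_i|=2^{-j_i}$, set $P_Rf=\ind_R\Phi_jf$. Below, $\|\cdot\|$ is the norm of $L^2(\R^d;\ell^2(\Omega))$.

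\subsection{Global and local orthogonality}
The supports of the $\widetilde m_{\omega,j}$ have bounded overlap, so
\begin{equation}\label{e:bessel}
\sum_R\|P_Rf\|^2\lesssim\int|f|^2.
\end{equation}

\begin{lemma}\label{l:loc}
Let $S\subset\{1,\dots,d\}$, and let $Q_i$, $i\in S$, be intervals. Then
\[
\sum_{R:\ I_i\subset Q_i\ \forall i\in S}\|P_Rf\|^2\le C^N\int|f(x)|^2\prod_{i\in S}\chi_{NQ_i}(x_i)^N\,dx.
\]
\end{lemma}

\begin{proof}
Write $f=Zg$, where $Z(x)=\prod_{i\in S}\big(\mathrm i+\frac{x_i-c_{Q_i}}{N|Q_i|}\big)^N$. The integral on the right is $\|g\|_2^2$. Expanding the polynomial $Z$ about $y$ gives
\[
(\widetilde m_{\omega,j}\widehat f\,)^\vee(y)=\sum_{\alpha\in\{0,\dots,N\}^S}\frac{\partial^\alpha Z(y)}{\alpha!\,(2\pi\mathrm i)^{|\alpha|}}\big((\partial^\alpha\widetilde m_{\omega,j})\widehat g\big)^\vee(y).
\]
If $y$ lies in a rectangle of the sum, then $y_i\in Q_i$ and $2^{-j_i}\le|Q_i|$ for $i\in S$. Hence, using \eqref{e:der},
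\[
\frac{|\partial^\alpha Z(y)|}{\alpha!}\le\prod_{i\in S}2^N\binom N{\alpha_i}(N|Q_i|)^{-\alpha_i},\qquad|\partial^\alpha\widetilde m_{\omega,j}|\le C\prod_{i\in S}(CN|Q_i|)^{\alpha_i}.
\]
For each $\alpha$ apply Plancherel's theorem and the bounded overlap, then sum in $\alpha$ by the binomial theorem.
\end{proof}

\begin{lemma}\label{l:int}
Let $r\ge1$, $\lambda_R\ge0$ and $V:\R^d\to[0,\infty]$. If $\sum_R\lambda_R^r\|P_Rg\|^2\le\int|g|^2V$ for all $g\in L^2$, then
\[
\sum_R\lambda_R\|P_Rf\|^2\lesssim\int|f|^2V^{1/r},\qquad f\in L^2,
\]
uniformly in $r$.
\end{lemma}

\begin{proof}
This is Stein--Weiss interpolation. By approximation we may take finitely many $R$, assume that $V$ is bounded below, and assume that $f$ is supported where $V$ is bounded above. Apply the three lines lemma to
\[
z\mapsto\big(\lambda_R^{rz/2}P_R(fV^{(1/r-z)/2})\big)_R,
\]
using \eqref{e:bessel} on $\operatorname{Re}z=0$ and the hypothesis on $\operatorname{Re}z=1$, and evaluate at $z=1/r$.
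\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

Let $d=1$. Fix an integer $r\ge2$, take $N=4r$, and write $\Xi_Q=\chi_{NQ}^4$ and $F=|f|^2$. Both estimates of the theorem come from the following proposition.

\begin{proposition}\label{p:main}
Up to an absolute constant, $T^\Omega f$ is bounded a.e.\ by the sum of six functions of the form $\sum_{Q\in\cS}t_Q\ind_Q$, where $\cS$ is a sparse subset of a grid $\cG$, $t_Q\ge0$, and
\begin{equation}\label{e:key}
\sum_{Q\in\cS}\lambda_Qt_Q^2|Q|\lesssim\int F\Big(\sum_{Q\in\cS}(\lambda_Q\Xi_Q)^r\Big)^{1/r}\qquad\text{for all }\lambda_Q\ge0.
\end{equation}
The constant in \eqref{e:key} is also absolute.
\end{proposition}

\begin{proof}
Fix a sign $\epsilon$. For $I\in\cD$ with $|I|=2^{-j}$, let $b_{3I}=\psi_j*P_If$. These functions have mean zero and are adapted with constants $a_{3I}=C|I|^{-1/2}\|P_If\|$. Their sum is $h^\epsilon$. By \eqref{e:red}, it suffices to consider $\sum_{J\in\cG}b_J$ for one sign and one grid.

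By \eqref{e:bessel} and Lemma \ref{l:cww} with $u=1$, this series converges unconditionally in $L^2$. The same lemma and the Cauchy--Schwarz inequality give
\[
\mu(\cE)\lesssim|Q|^{1/2}\Big(\sum_{3I\in\cE}\|P_If\|^2\Big)^{1/2},\qquad\cE\subset\cG(Q).
\]
So Lemma \ref{l:stop} yields the pointwise bound, with $t_Q^2|Q|=\sum_{3I\in\cE(Q)}\|P_If\|^2$.

Now keep the collections $\cE(Q)$ fixed, and set $\lambda_I'=\sum_{Q:\,3I\in\cE(Q)}\lambda_Q$. This sum has at most two terms. For every $g\in L^2$, Lemma \ref{l:loc} gives
\[
\sum_I(\lambda'_I)^r\|P_Ig\|^2\le2^r\sum_Q\lambda_Q^r\sum_{I\subset Q}\|P_Ig\|^2\le2^rC^{4r}\int|g|^2\sum_Q(\lambda_Q\Xi_Q)^r.
\]
Lemma \ref{l:int} turns this into \eqref{e:key}.
\end{proof}

It is enough to prove \eqref{e:new} and \eqref{e:lor2} for one function $h=\sum_{Q\in\cS}t_Q\ind_Q$ as in the proposition. Indeed, finitely many bounds of the form \eqref{e:new} are merged by taking the union of the collections, taking the maximum of the functions attached to a repeated interval, and dividing all $f_Q$ by a constant.

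\subsection{The pointwise bound}
Choose $r$ with $2r'\le q$. By \eqref{e:key}, the map $(\lambda_Q\Xi_Q)_Q\mapsto\sum_Q\lambda_Qt_Q^2|Q|$, for finitely supported real $\lambda$, is a bounded linear functional on a subspace of $L^1(F\,dx;\ell^r)$. The Hahn--Banach theorem gives functions $\theta_Q$ with
\[
\|(\theta_Q(x))_Q\|_{\ell^{r'}}\lesssim1,\qquad t_Q^2|Q|=\int F\,\Xi_Q\theta_Q.
\]
For a small $c>0$, the functions $g_Q=c|f||\theta_Q|^{1/2}$ therefore satisfy $\sum_Qg_Q^q\le|f|^q$ and $t_Q^2|Q|\lesssim\int g_Q^2\Xi_Q$.

It remains to remove the tails. For $k\ge0$ choose a triple $Q_k\supset2^kQ$ with $|Q_k|\lesssim2^k|Q|$. Then $t_Q\lesssim_q\sum_k2^{-3k}\av{g_Q}_{2,Q_k}$, and hence
\[
h\lesssim_q\sum_Ja_J\ind_J,\qquad a_J=\sum_{(Q,k):\,Q_k=J}2^{-3k}\av{g_Q}_{2,J}.
\]
We apply Lemma \ref{l:stop} again, now to $b_J=a_J\ind_J$ in each of the three grids. For $\cE\subset\cG(K)$ put $G_\cE=\ind_K\sup\{2^{-k}g_Q:Q_k\in\cE\}$. Sparseness of $\cS$ and Kolmogorov's inequality give
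\begin{align*}
\mu(\cE)\le2\sum_{J\in\cE}a_J|J|&\lesssim\sum_{k\ge0}2^{-k}\sum_{Q\in\cS,\,Q\subset K}|Q|\inf_Q\M_2G_\cE\\
&\lesssim\int_K\M_2G_\cE\lesssim|K|\av{G_\cE}_{2,K}.
\end{align*}
Since $G_\cE\le|f|$, we get $\sum_{J\subset K}a_J|J|\lesssim|K|^{1/2}\|f\|_2$. This also shows that $a_J$ is summable over $J\supset K$, so the hypotheses of the lemma hold. We obtain a sparse $\cS'$ with $\sum_{J\in\cG}a_J\ind_J\lesssim\sum_{K\in\cS'}\av{f_K}_{2,K}\ind_K$, where $f_K=G_{\cE(K)}$. Finally,
\[
\sum_{K\in\cS'}f_K^q\le2\sum_{Q,k}2^{-kq}g_Q^q\lesssim|f|^q.
\]
This proves \eqref{e:new}.

\subsection{The Lorentz bound}
By nesting of Lorentz spaces we may assume $2<q\le3$. Write $q/2=1+\varepsilon$ and take $r=\lceil4/\varepsilon\rceil$. All constants in this subsection are absolute. Let $X=\int F\,\M w$, and give $\cS$ the measure $\nu(\{Q\})=w(Q)$. Real interpolation between the cases $p=1$ and $p=3$ of \eqref{e:dual} gives
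\begin{equation}\label{e:realint}
\|h\|_{L^{2,q}(w)}^2\lesssim[w]_{A_\infty}\|t\|^2_{L^{2,q}(\nu)}\lesssim[w]_{A_\infty}\|\beta\|_{\ell^{1+\varepsilon}(\Z)},
\end{equation}
where
\[
\beta_k=\sum_{Q\in\cS_k}t_Q^2w(Q),\qquad\cS_k=\{Q\in\cS:2^k<t_Q\le2^{k+1}\}.
\]
We must show that $\|\beta\|_{1+\varepsilon}\lesssim rX$.

\emph{Step 1: a weak-type bound.} Let $A_Q=|Q|^{-1}\int F\,\Xi_Q$. By \eqref{e:key}, $t_Q^2\lesssim A_Q$. We claim that
\begin{equation}\label{e:weak}
\nu(\{Q:A_Q>\lambda\})\lesssim r^2X/\lambda.
\end{equation}
For $L\ge1$ and $\tau>0$, consider the $Q\in\cS$ with $\av F_{LQ}>\lambda$ and $\av w_Q>\tau$. Their dilates $LQ$ lie in $\{\M w>\tau/L\}$. By sparseness and the covering lemma for intervals, their total length is $\lesssim|\bigcup LQ|\lesssim\lambda^{-1}\int_{\{\M w>\tau/L\}}F$. Integration in $\tau$ gives
\[
\nu(\{Q:\av F_{LQ}>\lambda\})\lesssim LX/\lambda.
\]
Since $A_Q\lesssim N\sup_{k\ge0}4^{-k}\av F_{2^kNQ}$, summing in $k$ proves \eqref{e:weak}.

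\emph{Step 2: any $n$ levels.} Let $\Lambda\subset\Z$ have $n$ elements. The quantity $B=\sum_{k\in\Lambda}\beta_k$ is finite by Step 1. We claim that
\begin{equation}\label{e:levels}
B\lesssim r\,n^{2/r}X.
\end{equation}
By \eqref{e:weak}, the $Q\in\cS_k$ with $A_Q>nr^24^k$ contribute $\lesssim X/n$ to $\beta_k$. Let $\cS^*$ consist of the other intervals of $\bigcup_{k\in\Lambda}\cS_k$, so that $\sum_{Q\in\cS^*}A_Qw(Q)\le nr^2B$. Apply \eqref{e:key} with $\lambda_Q=\av w_Q$ on $\cS^*$ and $\lambda_Q=0$ elsewhere. The pointwise bound $\av w_Q\Xi_Q\lesssim r\,\M w$ and H\"older's inequality yield
\begin{align*}
\sum_{Q\in\cS^*}t_Q^2w(Q)&\lesssim\int F(r\,\M w)^{1/r'}\Big(\sum_{Q\in\cS^*}\av w_Q\Xi_Q\Big)^{1/r}\\
&\le(rX)^{1/r'}\Big(\sum_{Q\in\cS^*}A_Qw(Q)\Big)^{1/r}.
\end{align*}
Thus $B\lesssim X+(rX)^{1/r'}(nr^2B)^{1/r}$. It follows that $B\lesssim rX(nr^2)^{1/(r-1)}$, which implies \eqref{e:levels}.

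\emph{Step 3: summation.} Let $(\beta_n^*)_{n\ge1}$ be the decreasing rearrangement of $\beta$. By \eqref{e:levels}, the terms with $2^{jr}\le n<2^{(j+1)r}$ have sum $\lesssim4^jrX$, and each is $\lesssim4^j2^{-jr}rX$. Since $r\varepsilon\ge4$ and $\varepsilon\le1/2$,
\[
\sum_n(\beta_n^*)^{1+\varepsilon}\lesssim(rX)^{1+\varepsilon}\sum_{j\ge0}8^j2^{-4j}\lesssim(rX)^{1+\varepsilon}.
\]
With \eqref{e:realint}, this proves \eqref{e:lor2}, and hence \eqref{e:lor}.

Lastly, \eqref{e:new} with $q=2$ would combine with \eqref{e:dual} to give $\|T^\Omega\|_{L^2(w)\to L^2(w)}^2\lesssim[w]_{A_1}[w]_{A_\infty}$. Theorem \ref{t:C}(i) therefore excludes $q=2$ in both assertions.\qed

\section{Proof of Theorem \ref{t:B}}\label{s:B}

Constants may now depend on $p$ and $d$. Put
\[
s=(p/2)',\qquad\sigma=w^{1-s},\qquad\rho=\max\{2,s\},\qquad r=d\rho,\qquad N=\lceil3r\rceil.
\]
Fix a smooth $\varphi\ge0$ of integral one, supported in $[-2,2]$ and positive on $[-3/2,3/2]$, and let $\varphi_I(t)=|I|^{-1}\varphi((t-c_I)/|I|)$. The letter $L$ ranges over $\{1,2,4,\dots\}$. For a function $u$ on $\R$ set
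\[
D_I^Lu=\int u\,(\varphi_I-\varphi_{LI}).
\]
Let $D^L_{I,i}$ and $\M_i$ denote $D_I^L$ and $\M$ acting in the $i$-th variable. Let $\mathcal M=\M_1\cdots\M_d$, and let $\mathcal M_i$ be the same composition with $\M_i$ omitted. Define
\[
\Gamma_iu(x)=\sum_LL^{-4}\Big(\sum_{I\in\cD}\big(\mathcal M_i|D^L_{I,i}u|(x)\big)^\rho\,\ind_{LI}(x_i)\Big)^{1/\rho}.
\]

\subsection{A two-weight inequality for the coefficients}

\begin{proposition}\label{p:two}
For every locally integrable $u\ge0$,
\[
\sum_R\av u_{3R}\|P_Rf\|^2\lesssim\int|f|^2\Big(\mathcal Mu+\sum_{i=1}^d\Gamma_iu\Big).
\]
\end{proposition}

\begin{proof}
For any rectangle $R=\prod_iI_i$ let $u_R=\int u\bigotimes_i\varphi_{I_i}$, so that $\av u_{3R}\lesssim u_R$. By Lemma \ref{l:int} it suffices to prove, for all $f\in L^2$,
\begin{equation}\label{e:goal}
\sum_Ru_R^r\|P_Rf\|^2\lesssim\int|f|^2\Big(\mathcal Mu+\sum_i\Gamma_iu\Big)^r.
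\end{equation}
Let $L(I,t)$ be the least $L$ such that $t$ is interior to $LI$, and put
\[
g_i(I,x)=\mathcal M_i|D_{I,i}^{L}u|(x)\qquad\text{with }L=L(I,x_i).
\]
When $R$ and $x$ are understood, write $L_i=L(I_i,x_i)$.

Fix $k\in\Z$ and a dyadic $R$ with $2^k<u_R\le2^{k+1}$. For $A\subset\{1,\dots,d\}$, let $O_A$ be the set of those $x$ for which there is a rectangle $R'=\prod_iI_i'$ with
\[
I_i'=I_i\ \ (i\in A),\qquad x_i\in\operatorname{int}I_i'\ \ (i\notin A),\qquad u_{R'}>2^{k+|A|-d}.
\]
Let $B_A=O_A\setminus\bigcup_{i\in A}O_{A\setminus\{i\}}$. This set depends only on $k$ and $(I_i)_{i\in A}$. Since $O_{\{1,\dots,d\}}=\R^d$, the sets $B_A$ cover $\R^d$. By inclusion--exclusion,
\[
1=\sum_{\mathfrak F}\pm\ind_{B_{\mathfrak F}},\qquad B_{\mathfrak F}=\bigcap_{A\in\mathfrak F}B_A,
\]
where $\mathfrak F$ runs over the nonempty families of subsets of $\{1,\dots,d\}$. Fix $\mathfrak F$ and let $S$ be the union of its members. Then $B_{\mathfrak F}$ depends only on $k$ and $(I_i)_{i\in S}$. Lemma \ref{l:loc}, with $Q_i=I_i$, performs the sum over the other sides of $R$:
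\begin{equation}\label{e:corner}
\sum_{R:\,2^k<u_R\le2^{k+1}}\|P_R(f\ind_{B_{\mathfrak F}})\|^2\lesssim\sum_{(I_i)_{i\in S}}\int_{B_{\mathfrak F}}|f|^2\prod_{i\in S}L_i^{-2N}.
\end{equation}
We multiply this by $2^{kr}$ and sum in $k$. If $S=\varnothing$, then $\mathcal Mu\gtrsim2^k$ on $B_{\mathfrak F}$, and the result is $\lesssim\int|f|^2(\mathcal Mu)^r$.

Otherwise let $x\in B_{\mathfrak F}$ and $i\in S$. Choose $A\in\mathfrak F$ containing $i$, and a rectangle $R'$ witnessing $x\in O_A$. Form $R''$ by replacing the side $I_i$ of $R'$ with $L_iI_i$. As $x\notin O_{A\setminus\{i\}}$, we have $u_{R''}\le2^{k+|A|-1-d}$. Therefore
\[
2^{k-d}\le u_{R'}-u_{R''}=\int D_{I_i,i}^{L_i}u\ \bigotimes_{l\ne i}\varphi_{I'_l}\lesssim g_i(I_i,x)\prod_{l\in S}L_l.
\]
This holds for every $i\in S$. Taking the geometric mean, we find that
\[
\sum_k2^{kr}\ind_{B_{\mathfrak F}}(x)\lesssim\prod_{i\in S}L_i^r\,g_i(I_i,x)^{r/|S|}.
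\]
The sum over $(I_i)_{i\in S}$ in \eqref{e:corner} now factors. Since $r-2N\le-4r$ and $r/|S|\ge\rho$, the function multiplying $|f(x)|^2$ is at most a constant times
\[
\prod_{i\in S}\sum_{I\in\cD}\big(L(I,x_i)^{-4}g_i(I,x)\big)^{r/|S|}\le\prod_{i\in S}\Gamma_iu(x)^{r/|S|}.
\]
Summing over the finitely many $\mathfrak F$ proves \eqref{e:goal}.
\end{proof}

\subsection{Weighted bounds for the majorant}
Let $\kappa_i=[w]_{A_{p/2},i}^{2/p}[w]_{A_\infty,i}^{1/s}$.

\begin{lemma}\label{l:gamma}
For each $i$, we have $\|\mathcal Mu\|_{L^s(\sigma)}+\|\Gamma_iu\|_{L^s(\sigma)}\lesssim\kappa_1\cdots\kappa_d\|u\|_{L^s(\sigma)}$.
\end{lemma}

\begin{proof}
On the line, $\|\M\|_{L^s(\sigma)\to L^s(\sigma)}\lesssim([\sigma]_{A_s}[\sigma^{1-s'}]_{A_\infty})^{1/s}$ by \cite{HP}. Thus $\M_l$ has norm $\lesssim\kappa_l$ on $L^s(\sigma)$. The same bound holds on $L^s(\sigma;\ell^s)$ and $L^s(\sigma;\ell^\infty)$, hence on $L^s(\sigma;\ell^\rho)$ by interpolation. This handles $\mathcal M$, and removes $\mathcal M_i$ from $\Gamma_i$ at the cost $\prod_{l\ne i}\kappa_l$. We are left with the one-dimensional estimate
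\begin{equation}\label{e:jump}
\Big\|\Big(\sum_{I\in\cD}|D_I^Lu|^\rho\ind_{LI}\Big)^{1/\rho}\Big\|_{L^s(\sigma)}\lesssim L^3[w]_{A_{p/2}}^{2/p}[w]_{A_\infty}^{1/s}\|u\|_{L^s(\sigma)}.
\end{equation}

Let $d_J$ be the supremum of $|\int u\phi|$ over mean zero functions $\phi$, supported in $J$, with Lipschitz constant at most $|J|^{-2}$. Enclose $4LI$ in a triple $J$ of comparable length. Then $|D^L_Iu|\lesssim L^2d_J$, and each $J$ arises from $O(L)$ intervals $I$. So it suffices to bound $(\sum_{J\in\cG}d_J^\rho\ind_J)^{1/\rho}$ by the right side of \eqref{e:jump} without the factor $L^3$. We may restrict this sum to finitely many $J$.

Wilson's intrinsic square function $(\sum_Jd_J^2\ind_J)^{1/2}$ is of weak type $(1,1)$ \cite{W1}, and $d_J$ depends only on $u\ind_J$. For any $Q\in\cG$ and large $C$, the maximal $K\in\cG(Q)$ with $\sum_{K\subset J\subset Q}d_J^2>C\av u_Q^2$ therefore cover at most half of $Q$. As $\rho\ge2$, the $J\subset Q$ contained in no such $K$ contribute $\lesssim\av u_Q^\rho$ to $\sum_Jd_J^\rho\ind_J$. Iteration gives a sparse $\cS\subset\cG$ with $\sum_Jd_J^\rho\ind_J\lesssim\sum_{Q\in\cS}\av u_Q^\rho\ind_Q$. Since $s\le\rho$,
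\begin{align*}
\int\Big(\sum_Jd_J^\rho\ind_J\Big)^{s/\rho}\sigma\lesssim\sum_{Q\in\cS}\av u_Q^s\sigma(Q)&\le[w]_{A_{p/2}}^{s-1}\sum_{Q\in\cS}\Big(\frac{u(Q)}{w(Q)}\Big)^sw(Q)\\
&\lesssim[w]_{A_{p/2}}^{s-1}[w]_{A_\infty}\int u^s\sigma,
\end{align*}
by \eqref{e:carl}. As $(s-1)/s=2/p$, this proves \eqref{e:jump}.
\end{proof}

\subsection{Conclusion of the proof}
Fix $h=h^\epsilon$ and $g>0$ with $\|g\|_{L^s(w)}=1$. Let $\M_i^w$ be the uncentered maximal operator in the $i$-th variable with respect to the measure $w\,dx_i$. The operator $U=\sum_i\M_i^w$ has norm at most $C_1=C_1(s,d)$ on $L^s(w)$. Rubio de Francia's iteration $G=\sum_{n\ge0}(2C_1)^{-n}U^ng$ gives $G\ge g$, $\|G\|_{L^s(w)}\le2$ and $\M_i^wG\le2C_1G$. Set $u=Gw$, so that $\|u\|_{L^s(\sigma)}\le2$.

We claim that $[u]_{A_\infty,i}\lesssim[w]_{A_\infty,i}$. Work on a line in direction $i$, fix an interval $I$, and let $\cJ_\tau$ be the set of components of $I\cap\{\M_i^wG>\tau\}$. Every interval $Q\subset I$ satisfies $\av u_Q\le\av w_Q\inf_Q\M_i^wG$. Hence
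\[
\int_I\M(u\ind_I)\le\int_0^\infty\sum_{J\in\cJ_\tau}\int_J\M(w\ind_J)\,d\tau\le[w]_{A_\infty,i}\int_I(\M_i^wG)w\lesssim[w]_{A_\infty,i}\,u(I).
\]

On the line, Lemma \ref{l:cww} applied to $b_{3I}=\psi_j*(\ind_Ig_j)$ shows that, for Hilbert space valued $g_j$,
\[
\int\Big|\sum_j\psi_j*g_j\Big|^2u\lesssim[u]_{A_\infty}\sum_j\sum_{I\in\cD,\,|I|=2^{-j}}\av u_{3I}\int_I|g_j|^2.
\]
Apply this to the finite partial sums of $h$, in one variable after another. Averaging $u$ in some variables does not increase its $A_\infty$ characteristic in the others, by sublinearity of $\M$. Fatou's lemma then gives
\[
\int|h|^2gw\le\int|h|^2u\lesssim\prod_i[w]_{A_\infty,i}\sum_R\av u_{3R}\|P_Rf\|^2.
\]
By Proposition \ref{p:two}, H\"older's inequality and Lemma \ref{l:gamma}, the last sum is $\lesssim\kappa_1\cdots\kappa_d\|f\|^2_{L^p(w)}$. Take the supremum over $g$. Since $[w]_{A_\infty,i}\kappa_i=[w]_{A_{p/2},i}^{2/p}[w]_{A_\infty,i}^{2/p'}$, the theorem follows from \eqref{e:red}.\qed

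\section{Proof of Theorem \ref{t:C}}\label{s:C}

\subsection{The function and the weight}
Identify functions and sets on $\T=\R/\Z$ with their periodic extensions. Let $K=[0,1/2)\subset\T$, and fix an integer $L\ge1$. By the Tur\'an--Nazarov inequality \cite{Naz}, there is an absolute $C_0\ge1$ such that $\|\phi\|_{L^2(\T)}\le e^{C_0L}\|\phi\|_{L^1(K)}$ for all trigonometric polynomials $\phi$ of degree at most $L$. Put
\[
\delta=e^{-2C_0L},\qquad m=\lceil1/\delta\rceil,\qquad D(t)=\Big(\frac\delta{2L+1}\Big)^{1/2}\sum_{|k|\le L}e^{2\pi\mathrm ik(t-3/4)}.
\]
Then $\|D\|_2^2=\delta$, so $|\langle\phi,D\rangle|\le\|\phi\|_{L^1(K)}$ for all such $\phi$. By the Hahn--Banach theorem, the convex and weak-$*$ compact set
\[
\{g:\ |g|\le\sqrt2\,\ind_K,\quad\widehat g(k)=\widehat D(k)\text{ for }|k|\le L\}
\]
is nonempty. Let $g$ be an extreme point. There are only finitely many linear constraints, so $|g|=\sqrt2\,\ind_K$ a.e., and $\|g\|_2=1$.

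For a large even integer $n$, define
\[
f_0(x)=\prod_{j=0}^{m-1}g(n^jx),\qquad K_j=\{x:n^ix\in K\text{ for }0\le i<j\}.
\]
The set $K_j$ is a union of intervals $n^{-j}[a,a+1)$, $a\in\Z$, and has density $2^{-j}$. Moreover $|f_0|=2^{m/2}\ind_{K_m}$. The right halves $J$ of these intervals, for $0\le j<m$, are pairwise disjoint and miss $K_m$. Set
\[
w=\max\{1,\sup_Jw_J\},\qquad w_J(x)=\big(2|x-c_J|/|J|\big)^{-\gamma}.
\]
Thus $w=w_J$ on $J$, and $w=1$ on $K_m$. We have $[w]_{A_1}\le C_\gamma$. Indeed, given an interval $I$, the $J\subset I$ contribute at most $|I|/(1-\gamma)$ to $w(I)$. At most two other $J$ meet $I$, and each contributes at most $w_J(I)\lesssim_\gamma|I|\inf_Iw_J\le|I|\inf_Iw$.

For $0\le j<m$, the sets
\[
E_j=\{x\in K_j\cap[0,1):\operatorname{dist}(n^jx,\tfrac34+\Z)\le\tfrac1{8L}\}
\]
are disjoint, and $|E_j|=2^{-j}/(4L)$. On $E_j$ we have $w\ge L^\gamma$ and $|D(n^jx)|^2\gtrsim\delta L$.

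\subsection{The intervals}
For an integer $B>L$ let $g^B$ be the partial Fourier sum of $g$ of order $B$, and let $f^B(x)=\prod_{j<m}g^B(n^jx)$. If $n>2B+1$, the integers $\sum_{i<m}k_in^i$ with $|k_i|\le B$ are distinct, and are ordered lexicographically by $(k_{m-1},\dots,k_0)$.

Fix $j<m$ and digits $k_i$, $i>j$, with $L<|k_i|\le B$. Let the other digits vary subject to $|k_j|\le L$ and $|k_i|\le B$ for $i<j$. Take the $\frac14$-neighborhood of the convex hull of the resulting integers. As the fixed digits vary, these intervals form a collection $\Omega_j$. By the lexicographic ordering, $\Omega=\bigcup_j\Omega_j$ is pairwise disjoint, and the periodic square function $T_j$ of $\Omega_j$ satisfies
\[
T_jf^B(x)=(\|g^B\|_2^2-\delta)^{(m-1-j)/2}|D(n^jx)|\prod_{i<j}|g^B(n^ix)|.
\]
For bounded periodic $h_i$ we have $\int_\T\prod_ih_i(n^ix)\,dx\to\prod_i\int_\T h_i$ as $n\to\infty$, by approximation with Fej\'er means. Also $T_j$ is a sublinear contraction on $L^2(\T)$. Choosing first $B$ and then $n$ large, we can therefore make each $T_jf_0$ as close as we wish in $L^2(\T)$ to
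\[
(1-\delta)^{(m-1-j)/2}\,2^{j/2}|D(n^jx)|\ind_{K_j}(x).
\]
Here $(1-\delta)^{m-1}\ge1/4$.

Fix a Schwartz function $\zeta$ with spectrum in $(-\frac14,\frac14)$ and $|\zeta|\ge1$ on $[0,1]$, and put $f=\zeta f_0$. Then $T^{\Omega_j}f=|\zeta|T_jf_0$. Splitting $\R$ into unit intervals shows that $\|f\|_{L^{2,1}(w)}\lesssim1$. By Chebyshev's inequality there are sets $E_j'\subset E_j$ with $|E_j'|\ge|E_j|/2$ such that
\begin{equation}\label{e:lower}
(T^{\Omega_j}f)^2\gtrsim\delta L2^j\quad\text{on }E_j',\qquad w(E_j')\gtrsim2^{-j}L^{\gamma-1}.
\end{equation}

\subsection{The lower bounds}
For $2\le q\le3$, the $m$ geometrically spaced levels in \eqref{e:lower} give
\[
\|T^\Omega f\|_{L^{2,q}(w)}\gtrsim m^{1/q}(\delta L^\gamma)^{1/2}\ge e^{-C_0L(q-2)/q}L^{\gamma/2}.
\]
Take $L=\lceil1/(q-2)\rceil$ if $q>2$, and let $L\to\infty$ if $q=2$. This proves (i).

For (ii), we use a second variable to bring all $m$ levels to the same height. Let $\zeta_1$ be a Schwartz function with $\widehat{\zeta_1}=1$ on $[0,1]$, and set
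\[
\widetilde f(x)=f(x_1)\prod_{i\ge2}\zeta_1(x_i),\qquad\widetilde w(x)=w(x_1).
\]
Then $\|\widetilde f\|_{L^{2,1}(\widetilde w)}\lesssim1$. Let $\widetilde\Omega$ consist of the disjoint rectangles $\omega\times\omega'\times[0,1)^{d-2}$, where $0\le j<m$, $\omega\in\Omega_j$, and $\omega'$ is one of the $2^j$ dyadic subintervals of $[0,1)$ of length $2^{-j}$. For such $\omega'$ we have $|H_{\omega'}\zeta_1|\gtrsim2^{-j}$ on $[0,2^{j-1}]$. By \eqref{e:lower},
\[
(T^{\widetilde\Omega}\widetilde f)^2\gtrsim\delta L\qquad\text{on}\quad\bigcup_{j<m}E_j'\times[0,2^{j-1}]\times[0,\tfrac12]^{d-2}.
\]
This set has $\widetilde w$-measure $\gtrsim mL^{\gamma-1}$. Hence $\|T^{\widetilde\Omega}\widetilde f\|_{L^{2,\infty}(\widetilde w)}\gtrsim L^{\gamma/2}$, which is unbounded as $L\to\infty$.\qed

\end{document}
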